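\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Isom}{\operatorname{Isom}}

\title{On quasi-arithmetic Coxeter polyhedra in hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that quasi-arithmetic Coxeter polyhedra in $\HH^n$ form infinitely many commensurability classes for every $3\le n\le 10$, and that the compact ones already do so for $n=3,4,5$. This question, raised by Bogachev, Douba and Raimbault, was open in each of these dimensions. Without the quasi-arithmeticity requirement, we obtain infinitely many classes for $n=11,12,14$ and $18$ as well. In all cases, the number of classes grows at least exponentially with the volume. We also show that, for $n\ge4$, the number of all Coxeter polyhedra grows at most exponentially.
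\end{abstract}

\section*{Introduction}

A \emph{Coxeter polyhedron} in the real hyperbolic space $\HH^n$ is a convex polyhedron $P$ of finite volume with dihedral angles of the form $\frac\pi m$, for integers $m\ge2$. The reflections in its facets generate a lattice $\Gamma(P)\subset\Isom\HH^n$, and we transfer to $P$ the notions of commensurability and (quasi-)arithmeticity; see Section \ref{S1.4}.

Allcock \cite{All} constructed infinitely many Coxeter polyhedra in every dimension $n\le19$, by a doubling process which preserves the commensurability class. It is harder to produce infinitely many classes. The arithmetic ones are finite in number, by the works of Nikulin \cite{Nik2} and of Agol, Belolipetsky, Storm and Whyte \cite{ABSW}. Non-arithmetic examples are known for $n\le12$, $n=14$ and $n=18$; see Vinberg \cite{V3}. Beyond dimension $3$, infinitely many classes were obtained by Bogachev, Douba and Raimbault \cite{BDR} for compact polyhedra with $n=4,5$, and recently by Guo, Ma, Zang and Zheng \cite{GMZZ} for non-compact polyhedra with $n=4,5,6,7,9$.

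It is natural to ask whether the finiteness theorem extends to Vinberg's larger class of \emph{quasi-arithmetic} polyhedra. Dotti and Kolpakov \cite{DK} showed that it does not for polygons, which can be deformed. For $n\ge3$, the problem is stated in \cite{BDR}, and it is recorded as open in \cite{GMZZ}, for compact and non-compact polyhedra alike. The examples of \cite{BDR} are told apart by means of pieces with different ambient algebraic groups, and this is exactly what prevents them from being quasi-arithmetic.

In this work, we solve this problem. We also prove an upper bound with the help of an idea from Bredon's classification of ADEG-polyhedra \cite{Bredon}. This idea is that a small dihedral angle is carried by a face which is itself a Coxeter polyhedron, cut out by facets orthogonal to it. Made quantitative, it limits the number of polyhedra that one can hope to find.

\begin{prop*}
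For each $n\ge4$, there are constants $C,\beta>0$ with the following properties.
\begin{enumerate}
\item The dihedral angles $\frac{\pi}{m_1},\frac{\pi}{m_2},\dots$ of a Coxeter polyhedron $P\subset\HH^n$ satisfy $\sum_i m_i^{\,n-2}\le C\vol(P)$.
\item Up to isometry, at most $e^{\beta V}$ Coxeter polyhedra in $\HH^n$ have volume $\le V$.
\end{enumerate}
\end{prop*}

Our non-compact construction resembles the procedure of \cite{Bredon}, which goes back to Prokhorov \cite{Prk}: we start from the cone at a non-simple ideal vertex and close it by hyperplanes whose mutual position is read off at that vertex. In \cite{Bredon}, all facets intersect, and the list of solutions is finite. We allow a pair of parallel facets. The cone can then be closed layer by layer, with two choices at each step, much as in the stacking of sphere packings \cite{CS}. Both choices are admissible and defined over the same field, but no discrete group accommodates the two at once. This mechanism leads to our main result.

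\begin{thm*}
For each of the following families, there is a constant $\alpha>0$ such that, for all large $V$, the family contains at least $e^{\alpha V}$ pairwise incommensurable polyhedra of volume $\le V$.
\begin{enumerate}
\item The compact Coxeter polyhedra in $\HH^n$ that are quasi-arithmetic over $\QQ(\sqrt5)$, for $3\le n\le5$.
\item The non-compact Coxeter polyhedra in $\HH^n$ that are quasi-arithmetic over $\QQ$, for $4\le n\le10$.
\item The non-compact Coxeter polyhedra in $\HH^n$, for $n=11,12,14,18$.
\end{enumerate}
In each dimension of items 1 and 2, all the groups can be chosen in the orthogonal group of a single admissible quadratic form.
\end{thm*}

Even if one disregards quasi-arithmeticity, the existence of infinitely many classes is new for $n=8,10,11,12,14$ and $18$. By the proposition, exponential growth is optimal for $n\ge4$, in the theorem as well as in the lower bounds of \cite{All,BDR,GMZZ}. We obtain no lower bound for $n=13,15,16,17$ or $n\ge19$, nor for compact polyhedra with $n\ge6$.

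Section \ref{S1} collects the background, and the proposition is proved in Section \ref{S2}. Section \ref{S3} contains a criterion for incommensurability which requires no computation of invariants. We apply it dimension by dimension in Section \ref{S4}.

\section{Coxeter polyhedra and their groups}\label{S1}

Throughout, $n\ge3$, and $C$ denotes positive constants which depend on $n$ only.

\subsection{Normal vectors and diagrams}\label{S1.1}

We refer to \cite{V1} for the following facts. Realize $\HH^n$ in the Lorentzian space $\RR^{n,1}$. The outer unit normals of two facets of a Coxeter polyhedron $P$ have product $-\cos\frac\pi m$ if the facets meet at the angle $\frac\pi m$, and product $\le-1$ if they are \emph{disjoint} in $\HH^n$. Conversely, if finitely many unit vectors with such products bound a polyhedron of finite volume, it is a Coxeter polyhedron, and each vector defines a facet. The faces of $P$, other than its ideal vertices, correspond to the spherical subdiagrams of its Coxeter diagram. Thus an ordinary vertex lies on $n$ facets, and an edge lies on $n-1$ facets. Finally, $P$ meets each orbit of $\Gamma(P)$ exactly once.

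\subsection{Polyhedra seen from an ideal vertex}\label{S1.2}

Write the vectors of $\RR^{n,1}$ as $(\xi;\lambda,\mu)$, with $\xi\in\RR^{n-1}$ and quadratic form $|\xi|^2-2\lambda\mu$. Pass to the upper half-space model in which $f=(0;0,1)$ is the point $\infty$. The vertical hyperplane $\xi\cdot\nu=d$ and the hemisphere of centre $c$ and radius $\rho$ have the normal vectors
\begin{equation}\label{vectors}
(\nu;0,d)\qquad\text{and}\qquad \bigl(c\,;1,\tfrac12(|c|^2-\rho^2)\bigr).
\end{equation}
We keep the exterior of each hemisphere. The outer unit normals $v,v'$ of two hemispheres then satisfy
\begin{equation}\label{product}
2\langle v,v'\rangle=\frac{\rho}{\rho'}+\frac{\rho'}{\rho}-\frac{|c-c'|^2}{\rho\rho'} .
\end{equation}
This is Prokhorov's formula, as used in \cite{Bredon}, in Euclidean terms. For a hemisphere and a vertical half-space which contains its centre at distance $\delta$ from the boundary, the product of the outer unit normals is $-\delta/\rho$.

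\begin{lemma}\label{cover}
Let $Z\subset\RR^{n-1}$ be a compact convex polytope covered by finitely many closed balls. The polyhedron lying above $Z$ and outside the corresponding hemispheres has finite volume.
\end{lemma}

\begin{proof}
In the Klein model, the half-spaces define a convex polyhedral set with interior points in the unit ball. If it were not contained in the closed ball, its interior would meet the sphere in a non-empty open set. This would give a point of $Z$ outside all the balls.
\end{proof}

\subsection{Faces}\label{S1.3}

\begin{theorem}[Borcherds \cite{Bor}, Allcock \cite{All}]\label{face}
Let $\sigma$ be a spherical subdiagram of the diagram of $P$, without component of type $A_l$ or $D_5$. Then the corresponding face, called the $\sigma$-face, is a Coxeter polyhedron. The nodes not joined to $\sigma$ define facets of this face, and the angles between them are unchanged.
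\end{theorem}

If $\sigma=G_2^{(m)}$ is a single edge with label $m\ge6$, the face has no other facets; this is the observation exploited in \cite{Bredon}. If $\sigma=E_6$, the other facets come from the nodes which extend $\sigma$ to $E_7$, and all dihedral angles along them are $\frac\pi2$ or $\frac\pi6$; see \cite{All}.

We count faces by means of a theorem of Samet \cite{Samet}: for a lattice in $\Isom^+\HH^n$, the number of conjugacy classes of maximal finite subgroups is at most $C$ times the covolume.

\begin{lemma}\label{count}
A Coxeter polyhedron $P\subset\HH^n$ has at most $C\vol(P)$ faces.
\end{lemma}

\begin{proof}
Let $F$ be an ordinary vertex or an edge with two ideal ends. In the rotation subgroup of $\Gamma(P)$, the pointwise stabilizer of $F$ has fixed point set $F$, and it is the full stabilizer of each point of $F$. Hence it is a maximal finite subgroup. These subgroups are pairwise non-conjugate, since $P$ meets each orbit once. So there are at most $C\vol(P)$ such faces $F$. Each of them lies in at most $2^n$ faces, and every face other than an ideal vertex contains one of them. Finally, each ideal vertex is an end of an edge.
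\end{proof}

\subsection{Quasi-arithmeticity and commensurability}\label{S1.4}

Two lattices in $\Isom\HH^n$ are \emph{commensurable} if, after conjugating one of them, their intersection has finite index in both.

Let $k\subset\RR$ be a totally real number field, and let $\mathcal V$ be the $k$-span of a basis of $\RR^{n,1}$. We call $\mathcal V$ \emph{admissible} if the Lorentzian form takes values in $k$ on $\mathcal V$, and if all its other Galois conjugates are positive definite. A lattice is \emph{quasi-arithmetic over $k$} if it is commensurable to a lattice contained in such a group $\mathrm O(\mathcal V)$; see \cite{V0,BDR}. In particular, $P$ is quasi-arithmetic if each of its facets has a normal vector in $\mathcal V$.

We use the following three results.
\begin{enumerate}
\item[(a)] In each dimension $\ge2$, the covolumes of lattices are bounded below by a positive constant (Kazhdan and Margulis \cite{KM}). Hence every group $\Gamma(P)$ lies in a maximal discrete reflection group.
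\item[(b)] The commensurator of a non-arithmetic lattice is a lattice (Margulis \cite[Chapter IX]{Mar}).
\item[(c)] There are finitely many conjugacy classes of arithmetic maximal reflection groups in $\Isom\HH^n$ (\cite{ABSW,Nik2}).
\end{enumerate}

\section{Small dihedral angles and the upper bound}\label{S2}

\begin{prop}\label{angles}
Let $n\ge4$, and let $P\subset\HH^n$ be a Coxeter polyhedron. Denote by $\frac{\pi}{m_F}$ the dihedral angle at a face $F$ of codimension $2$. Then $\sum_F m_F^{\,n-2}\le C\vol(P)$.
\end{prop}

\begin{proof}
By Lemma \ref{count}, it suffices to treat the faces $F$ with $m=m_F\ge200$. Put $\theta=\frac\pi m$. Let $H_1,H_2$ be the bounding hyperplanes through $F$, let $v_1,v_2$ be their outer unit normals, and let $\Pi_F$ be the plane spanned by $v_1,v_2$.

Call another bounding hyperplane $H$ \emph{bad} if its unit normal $v$ is not orthogonal to $\Pi_F$. In this case, the numbers $c_i=-\langle v,v_i\rangle$ are non-negative, and one of them is at least $\frac12$. The projection $\bar v$ of $v$ to $\Pi_F$ therefore satisfies
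\[
|\bar v|^2=\frac{c_1^2+c_2^2+2c_1c_2\cos\theta}{\sin^2\theta}\ge\Bigl(\frac m{2\pi}\Bigr)^2>1 .
\]
So $H$ is at a distance $d$ from $H_1\cap H_2$ with $\cosh d=|\bar v|\ge\frac m{2\pi}$.

Define $R$ by $\cosh R=\frac m{100}$. Let $T_F$ be the set of points $x\cosh r+\nu\sinh r$, where $x\in F$, $0\le r\le R$, and $\nu\in\Pi_F$ is a unit vector with $\langle\nu,v_1\rangle,\langle\nu,v_2\rangle\le0$. The distance from $T_F$ to a bad hyperplane is at least
\[
d-R\ \ge\ \log\frac{\cosh d}{\cosh R}\ \ge\ \log\frac{100}{2\pi}\ >\ 1 .
\]
The inequalities given by the normals orthogonal to $\Pi_F$ hold on $T_F$, because they hold on $F$. Hence $T_F\subset P$. By Theorem \ref{face}, $F$ is a Coxeter polyhedron of dimension $n-2\ge2$, so that its volume is bounded below by (a). We obtain
\[
\vol(T_F)=\theta\,\frac{\cosh^{n-1}R-1}{n-1}\,\vol(F)\ \ge\ \frac{m^{n-2}}{C}.
\]

It remains to bound the overlaps. Each point of $T_F$ is within distance $\sinh R\,\sin\theta<1$ of $H_1$ and of $H_2$. Thus, if $T_F$ meets $T_{F'}$, neither hyperplane through $F'$ is bad for $F$. These two hyperplanes are not orthogonal to each other, so either $F'=F$ or $\Pi_{F'}\perp\Pi_F$. Consequently, no point lies in more than $\frac n2$ of the sets $T_F$, and we conclude by summing their volumes.
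\end{proof}

\begin{prop}\label{upper}
For $n\ge4$, there are at most $e^{CV}$ isometry classes of Coxeter polyhedra $P\subset\HH^n$ of volume $\le V$.
\end{prop}

\begin{proof}
In the Klein model, cut off the ideal vertices of $P$. Since each edge lies on $n-1$ facets, the result is a simple polytope $\widehat P$. By Lemma \ref{count}, it has at most $CV$ vertices, and hence at most $CV$ faces.

Benedetti and Ziegler \cite{BZ} proved that, in fixed dimension, the number of combinatorial types of simplicial polytopes with $N$ facets is at most exponential in $N$. By duality, there are at most $e^{CV}$ types for $\widehat P$. There are at most $2^{CV}$ ways to say which facets come from $P$. The labels $m_F$ are positive integers with sum $\le CV$ by Proposition \ref{angles}, and this leaves at most $2^{CV}$ choices for them. These data determine a presentation of $\Gamma(P)$. By Mostow--Prasad rigidity, they determine its conjugacy class, and thus its chamber $P$.
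\end{proof}

\section{Incompatible polyhedra and garlands}\label{S3}

\begin{definition}
Two hyperplanes are \emph{incompatible} if they meet in $\HH^n$ at an angle $\theta\notin\pi\QQ$. Two polyhedra are \emph{incompatible} if a bounding hyperplane of the first is incompatible with a bounding hyperplane of the second.
\end{definition}

This notion depends on the position of the polyhedra in $\HH^n$. The groups of two incompatible Coxeter polyhedra do not lie in a common discrete group.

\begin{remark}\label{test}
If $\theta\in\pi\QQ$, then $2\cos\theta$ is an algebraic integer with all conjugates in $[-2,2]$. Hence, with $\phi=\frac{1+\sqrt5}2$, two hyperplanes are incompatible when their unit normals satisfy
\[
\pm2\langle v,v'\rangle\in\Bigl\{\tfrac32,\ \ 2-\tfrac{\phi^2}2,\ \ 2\sqrt2-1,\ \ 2\sqrt6-3\Bigr\}.
\]
Indeed, these numbers lie in $(0,2)$. The first two are not algebraic integers, and the last two have a conjugate smaller than $-2$.
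\end{remark}

Raimbault \cite{Rai} and Gelander and Levit \cite{GL} counted commensurability classes by encoding combinatorial data in gluings of incommensurable pieces. The next proposition lets us do so with pieces that may even be isometric.

\begin{prop}\label{criterion}
Let $\mathcal P$ be a set of pairwise incompatible Coxeter polyhedra in $\HH^n$, which coincide near a common ordinary vertex $o$. Then each $P\in\mathcal P$ is commensurable to at most $C\vol(P)$ members of $\mathcal P$.
\end{prop}

\begin{proof}
We first fix a Coxeter polyhedron $D$, and we show that at most $C\vol(D)$ members $P'\in\mathcal P$ have their group contained in a conjugate $W$ of $\Gamma(D)$.

A flag of faces $F_0\subset F_1\subset\dots\subset F_n$ of a polyhedron, starting at an ordinary vertex, determines an orthonormal frame $(e_1,\dots,e_n)$ at $F_0$: the vectors $e_1,\dots,e_j$ are tangent to $F_j$, and $e_j$ points to the side of $F_{j-1}$ containing $F_j$. Fix such a flag at $o$. Its frame $\mathbf e$ is common to all members of $\mathcal P$.

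Let $W\supset\Gamma(P')$ be as above. The mirrors of $W$ through $o$ form a finite arrangement in the tangent space, and each subspace $\langle e_1,\dots,e_j\rangle$ with $j<n$ is an intersection of mirrors. For small $\varepsilon>0$, the vector $e_1+\varepsilon e_2+\dots+\varepsilon^{j-1}e_j$ thus lies in a cell of the arrangement which is open in $\langle e_1,\dots,e_j\rangle$, and these cells form a flag. So $\mathbf e$ is the frame of a flag of some chamber of $W$. In other words, $W=g\Gamma(D)g^{-1}$, where $g$ is the unique isometry sending the frame of some flag of $D$ to $\mathbf e$. There are $n!$ flags at each ordinary vertex of $D$. By Lemma \ref{count}, this leaves at most $C\vol(D)$ possibilities for $W$. Each of them contains the group of at most one member of $\mathcal P$, which proves the claim.

Assume that $P$ is non-arithmetic. By (b), the reflections in the commensurator of $\Gamma(P)$ generate a lattice $\Gamma(D)$, with $\vol(D)\le\vol(P)$. Every reflection group commensurable to $\Gamma(P)$ is conjugate to a subgroup of $\Gamma(D)$, and the claim applies.

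Assume that $P$ is arithmetic. Applying the claim to each of the groups in (c), we see that the number of arithmetic members of $\mathcal P$ is bounded in terms of $n$. We conclude by (a).
\end{proof}

We produce such sets $\mathcal P$ with Makarov's garlands \cite{Mak}. Call a facet of a Coxeter polyhedron a \emph{wall} if all dihedral angles along it are $\frac\pi2$, and call it \emph{even} if they are all of the form $\frac\pi{2k}$. The double of a Coxeter polyhedron along an even facet is a Coxeter polyhedron. So is the union of two Coxeter polyhedra lying on opposite sides of a common wall. Indeed, each remaining bounding hyperplane either is orthogonal to the wall and bounds both polyhedra, or does not meet the hyperplane of the wall.

\begin{definition}
Let $Q$ be an $(n-1)$-dimensional Coxeter polyhedron with an ordinary vertex, lying in a hyperplane of $\HH^n$ with a chosen side. A \emph{piece over $Q$} is a Coxeter polyhedron $S$ on that side, having $Q$ as a wall, together with an even facet $Q'$ disjoint from $Q$. Let $s'$ be the reflection in $Q'$. The \emph{block} of $S$ is $B=S\cup s'S$, and the walls $Q$ and $s'Q$ are its \emph{ends}.

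Two pieces over $Q$ form a \emph{switch} if their blocks have incompatible bounding hyperplanes, neither of which contains an end of its block.
\end{definition}

Let $S_0,S_1$ be a switch, with reflections $s_0',s_1'$ and blocks $B_0,B_1$. Let $s$ be the reflection in $Q$. For a word $\omega=(\omega_1,\dots,\omega_l)\in\{0,1\}^l$, put $\omega_0=0$ and
\begin{equation}\label{garland}
P_\omega=\bigcup_{j=0}^{l}g_jB_{\omega_j},\qquad g_0=1,\qquad g_{j+1}=g_j\,s'_{\omega_j}\,s .
\end{equation}
Consecutive blocks lie on opposite sides of a common end. Hence the \emph{garland} $P_\omega$ is a Coxeter polyhedron, and every facet of a block, other than an end, lies in a facet of $P_\omega$.

\begin{corollary}\label{growth}
For each switch, there is $\alpha>0$ such that the garlands of volume $\le V$ form at least $e^{\alpha V}$ commensurability classes for all large $V$.
\end{corollary}

\begin{proof}
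The $2^l$ garlands with $\omega\in\{0,1\}^l$ coincide near an ordinary vertex of $Q$. If two words first differ at the index $j$, their garlands contain the blocks $g_jB_0$ and $g_jB_1$ with the same $g_j$, so they are incompatible. All these garlands have volume $O(l)$. By Proposition \ref{criterion}, each class contains $O(l)$ of them, and the statement follows.
\end{proof}

\section{Proof of the main theorem}\label{S4}

\subsection{The strategy}

For items 1 and 2, the two pieces of the switch are mirror images of each other. That a rational but non-integral gluing can produce quasi-arithmetic manifolds is known from the works of Agol \cite{Agol}, Belolipetsky and Thomson \cite{BT} and Thomson \cite{Tho}.

\begin{lemma}\label{twist}
Let $\mathcal V$ be admissible over $k$, and let $S$ be a piece over $Q$ whose facets have normal vectors in $\mathcal V$. Let $\tau\in\mathrm O(\mathcal V)$ be an isometry preserving $Q$ and its chosen side. Assume that the hyperplane $X$ of some facet of $S$, other than $Q$ and $Q'$, is incompatible with $\tau X$. Then $S$ and $\tau S$ form a switch, and the groups of all its garlands lie in $\mathrm O(\mathcal V)$.
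\end{lemma}

\begin{proof}
The first statement is clear. The isometries $s$, $s_0'$, $\tau$ and $s_1'=\tau s_0'\tau^{-1}$ preserve $\mathcal V$. By \eqref{garland}, every facet of $P_\omega$ has a normal vector in $\mathcal V$.
\end{proof}

In view of Corollary \ref{growth}, it remains to exhibit one such pair $(S,\tau)$ in each case. We claim no novelty for the individual pieces, most of which have only $n+3$ facets.

\subsection{The compact case}

Let $3\le n\le5$. Consider the diagram with $n+1$ nodes given in Table \ref{compact}. We scale the normal vectors to have squared norm $2$, and denote them like the nodes. Their Gram matrix $G$ has entries in $\ZZ[\phi]$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & $n=3$ & $n=4$ & $n=5$\\
\hline\hline
edges with label $5$ & $cu,\ cu',\ ux$ & $bc,\ ux$ & $ab$\\
edges with label $3$ & none & $cu,\ cu'$ & $bc,\ cu,\ cu',\ ux$\\
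$\det G$ & $6-9\phi$ & $6-8\phi$ & $3-5\phi$\\
\hline
without $x$ & $[5,5]$ & $[5,3^{1,1}]$ & $[5,3,3^{1,1}]$\\
without $u'$ & $[5,5]$ & $[5,3,5]$ & $[5,3,3,3]$\\
without $u$ & $H_2\cup A_1$ & $H_3\cup A_1$ & $H_4\cup A_1$\\
without $c$ & $H_2\cup A_1$ & $H_2\cup A_1\cup A_1$ & $H_2\cup A_2\cup A_1$\\
without $b$ & & $H_4$ & $A_4\cup A_1$\\
without $a$ & & & $D_5$\\
\hline
\end{tabular}
\caption{Three diagrams and their subdiagrams with $n$ nodes, where $H_2=G_2^{(5)}$}
\label{compact}
\end{table}

The subdiagram without $u$ is spherical, so its Gram matrix and the Galois conjugate of that matrix are positive definite. Moreover, $\det G$ is negative and has a positive conjugate. Hence $G$ has signature $(n,1)$, and the normals span an admissible space $\mathcal V$ over $\QQ(\sqrt5)$.

The normals bound a projective simplex. The subdiagrams without $x$ and without $u'$ are those of compact hyperbolic simplices, and all other subdiagrams with $n$ nodes are spherical. So exactly two vertices are hyperideal, and all edges meet $\HH^n$. We truncate these two vertices by their polar hyperplanes, as in \cite{Mak} and \cite[Section 3]{BDR}. This gives a compact Coxeter polyhedron $S$ with two disjoint walls, $Q$ opposite to $x$ and $Q'$ opposite to $u'$. Their normals solve linear equations over $\QQ(\sqrt5)$, and can be chosen in $\mathcal V$.

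Let $\tau$ be the reflection with normal vector $u-u'$, of squared norm $4$. It exchanges $u$ and $u'$. It fixes the other normals different from $x$, as well as the normal of $Q$. Thus it preserves $Q$ and its two sides. Finally,
\[
\langle x,\tau x\rangle=2-\tfrac12\langle x,u\rangle^2
\]
equals $2-\frac{\phi^2}{2}$ for $n=3,4$, and $\frac32$ for $n=5$. By Remark \ref{test}, Lemma \ref{twist} applies. This proves item 1.

\subsection{The non-compact quasi-arithmetic case}

Let $4\le n\le10$ and $r=n-2$. In the model of Section \ref{S1.2}, write $\xi=(y,t)\in\RR^r\times\RR$, and put
\[
\Delta=\{y\mid y_1\ge\dots\ge y_{r-1}\ge|y_r|,\ \ y_1+|y_2|\le1\},\qquad h=\sqrt{4-\tfrac r4}\ \ge\ \sqrt2 .
\]
The polytope $\Delta$ is the Euclidean Coxeter polytope of type $\widetilde D_r$, where $\widetilde D_2=\widetilde A_1\cup\widetilde A_1$ and $\widetilde D_3=\widetilde A_3$. Its vertices are
\[
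\epsilon=(1,0,\dots,0),\qquad \bar p=(\tfrac12,\dots,\tfrac12,-\tfrac12),\qquad
v_j=(\underbrace{\tfrac12,\dots,\tfrac12}_{j},0,\dots,0),
\]
for $0\le j\le r$ with $j\ne1,r-1$. We write $p=v_r$. Each of the points $0,p,\bar p,\epsilon$ is at distance $0$ or $\frac1{\sqrt2}$ from each bounding hyperplane of $\Delta$.

We close the cone over the prism $Z=\Delta\times[0,h]$ by the hemispheres $X_0$ and $X_1$ of radius $\sqrt2$, centred at $(0,0)$ and $(p,h)$. They are orthogonal to each other by \eqref{product}, since $|p|^2+h^2=4$. They meet the vertical hyperplanes coming from $\Delta$ at angles $\frac\pi2$ or $\frac\pi3$. Each of them is orthogonal to one of the hyperplanes $t=0$ and $t=h$, and is disjoint from the other in $\HH^n$.

\subsubsection{Assume that $\mathbf{4\le n\le9}$}

We claim that the two balls cover $Z$. For this, it suffices that
\begin{equation}\label{concave}
\sqrt{2-|y|^2}+\sqrt{2-|y-p|^2}\ \ge\ h\qquad\text{for all }y\in\Delta .
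\end{equation}
The radicands and the left-hand side are concave, so we only have to check the vertices. At $v_j$, the radicands are $2-\frac j4$ and $2-\frac{r-j}4$. They are non-negative with sum $h^2$, and \eqref{concave} follows. At $\epsilon$ and $\bar p$, the inequality reads $2+\sqrt{8-r}\ge\sqrt{16-r}$, which holds for $r\le7$.

By Lemma \ref{cover}, the region $S$ above $Z$ and outside $X_0,X_1$ is a Coxeter polyhedron.

\subsubsection{Assume that $\mathbf{n=10}$}

Here $r=8$ and $h=\sqrt2$. We add two hemispheres of radius $\rho=\frac h4$, centred at
\[
z=(\bar p,\rho)\qquad\text{and}\qquad z'=(\epsilon,3\rho).
\]
The involution $\iota(y,t)=(\frac12-y_8,\dots,\frac12-y_1,\,h-t)$ preserves $Z$, and it exchanges $X_0$ with $X_1$ and $z$ with $z'$. Since $|z|^2=|z'|^2=\frac{17}8=2+\rho^2$, the small hemispheres are orthogonal to $X_0$, and hence to $X_1$. In $\HH^{10}$, they are disjoint from each other and from $t=0$ and $t=h$. As $\rho<\frac1{\sqrt2}$, they are orthogonal to, or disjoint from, each remaining vertical hyperplane.

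Let us show that the four balls cover $Z$. Using $\iota$, it is enough to cover the half
\[
K=\{(y,t)\in Z\mid y\cdot p+\sqrt2\,t\le2\},
\]
which consists of the points at least as close to $(0,0)$ as to $(p,h)$. The vertices of $K$ are the points $(v,0)$ and $\bigl(v,\frac{2-v\cdot p}{\sqrt2}\bigr)$, where $v$ is a vertex of $\Delta$. For $v=\bar p$ and $v=\epsilon$, the latter point is $z$ and $z'$, respectively. All other vertices lie in the ball $|\xi|^2\le2$, because $\frac j4+\frac12(2-\frac j4)^2\le2$ for $0\le j\le8$.

Let $c\in\{z,z'\}$. On the hyperplane $\xi\cdot c=2$, we have
\begin{equation}\label{radical}
|\xi-c|^2-\rho^2=|\xi|^2-2 .
\end{equation}
Let $u\ne c$ be a vertex of $K$. From the above list, we get $u\cdot c\le\frac{13}8$, except for $c=z$ and $u=(\bar p,0)$. In this exceptional case, $u\cdot c=2$ and $|u-c|=\rho$. In all other cases, put $\delta=(c-u)\cdot c\ge\frac12$. Then $|u-c|^2\le2\delta$, since $|u|\le|c|$. The segment from $c$ to $u$ meets the hyperplane $\xi\cdot c=2$ at the point $c+\frac1{8\delta}(u-c)$, whose squared distance to $c$ is at most $\frac1{32\delta}<\rho^2$.

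It follows that the polytope $K\cap\{\xi\cdot c\ge2\}$ lies in the small ball centred at $c$. The remaining part $K\cap\{\xi\cdot z\le2,\ \xi\cdot z'\le2\}$ has all its vertices in the ball $|\xi|^2\le2$, by \eqref{radical}. Hence $Z$ is covered, and the region $S$ above $Z$ and outside the four hemispheres is a Coxeter polyhedron.

\subsubsection{The switch}

For all $4\le n\le10$, the facets $Q$ and $Q'$ of $S$ lying in $t=0$ and $t=h$ are disjoint walls, and the top of $X_0$ is an ordinary vertex of $Q$. By \eqref{vectors}, all facets have normal vectors in
\[
\mathcal V=\QQ^r\oplus\QQ h\oplus\QQ^2 ,
\]
which is admissible over $\QQ$ because $h^2\in\QQ$. The reflection $\tau\colon y_r\mapsto-y_r$ preserves $\mathcal V$, the wall $Q$ and its sides. It sends $X_1$ to the hemisphere of radius $\sqrt2$ centred at $(\bar p,h)$. Since $|p-\bar p|=1$, formula \eqref{product} gives $2\langle v,v'\rangle=\frac32$ for $X_1$ and $\tau X_1$. So Lemma \ref{twist} applies, and item 2 is proved.

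\subsection{The remaining dimensions}

We now combine the chambers of two different integral lattices. This way of obtaining non-arithmetic reflection groups in high dimensions is that of Vinberg \cite{V3}, in the spirit of Gromov and Piatetski-Shapiro \cite{GPS}.

\subsubsection{Chambers with a common wall}

A \emph{root} of an integral Lorentzian lattice is a primitive vector of positive squared norm whose reflection preserves the lattice. The lattice is \emph{reflective} if the chambers cut out by the mirrors of all roots have finite volume.

Let $N$ be one of the root lattices $E_8\oplus E_8$ and $E_8\oplus A_1$, so that $n=\operatorname{rank}N+2$ is $18$ or $11$. With $\xi=(y,t)$ as before, put
\[
M=\{(y,0;\lambda,\mu)\mid y\in N,\ \lambda,\mu\in\ZZ\},\qquad w=(0,\sqrt a\,;0,0),\qquad L_a=M\oplus\ZZ w .
\]
We take $a\in\{1,2\}$ if $n=18$, and $a\in\{1,6\}$ if $n=11$.

The lattice $M$ is even, of determinant $-1$ or $-2$, and all its roots have squared norm $2$. So its non-vertical mirrors have radius at most $\sqrt2$. One of them is the hemisphere $X_0$ of radius $\sqrt2$ centred at the origin. In the hyperplane $t=0$, choose a chamber $Q$ of $M$ containing the vertical ray above the top $o$ of $X_0$. Then $X_0$ bounds $Q$, and $o$ is an ordinary vertex of $Q$.

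\begin{lemma}\label{lattices}
The lattice $L_a$ has a chamber $S(a)$ in $t\ge0$ with $Q$ as a wall. This chamber has a facet in the hyperplane $t=t_a$, where $t_1=1$, $t_2=\frac1{\sqrt2}$ and $t_6=\frac{\sqrt6}2$. For $a=1$ and $a=6$, this facet is even.
\end{lemma}

\begin{proof}
Suppose that the mirror of a root $v=m+kw$, with $m\in M$, meets $t=0$ obliquely. The integers $2k$ and $2ka/\langle v,v\rangle$ then have product $1$, $2$ or $3$. So $k=\pm1$, $\langle v,v\rangle=2a$ and $\langle m,m\rangle=a$. Since $v$ is a root, $\langle m,M\rangle\subset a\ZZ$, and $\ZZ m$ is an orthogonal summand of $M$. Thus $a$ is even and divides $\det M$, which is false in our four cases. As the roots of $L_a$ lying in $M$ are the roots of $M$, the first statement follows.

The mirrors parallel to $t=0$ at $\infty$ have roots $kw+df$, with $k>0$ and $d$ coprime. The root condition gives $ak^2\mid2d$, so that $k=1$ and $a\mid 2d$. Conversely, these vectors are roots. Their mirrors are the hyperplanes $t=d/\sqrt a$, and the first one above $t=0$ is $t=t_a$.

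All dihedral angles of $S(a)$ belong to $\{\frac\pi2,\frac\pi3,\frac\pi4,\frac\pi6\}$. An angle $\frac\pi3$ along $t=t_a$ would be formed by two roots $v,v'$ of squared norm $a$ with $\langle v,v'\rangle=-\frac a2$. This is impossible for $a=1$. For $a=6$, the vectors $\frac v3$ and $\frac{v'}3$ define non-zero elements of the $3$-part $\ZZ/3\ZZ$ of $L_6^*/L_6$. As $v+v'$ has squared norm $6$, it is not in $3L_6$. Therefore $\frac13(v-v')$ lies in $L_6$. It is a root of squared norm $2$ whose mirror bisects the dihedral angle, which is absurd.
\end{proof}

\subsubsection{Assume that $\mathbf{n=18}$}\label{n18}

The lattice $L_1$ is odd unimodular of signature $(18,1)$, and it is reflective by Kaplinskaya and Vinberg \cite{KV}. Hence $S(1)$, with its facet $t=1$, is a piece over $Q$. Its block is bounded by the mirror image of $X_0$, that is, by the hemisphere $Y$ of radius $\sqrt2$ centred at $(0,2)$.

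The lattice $L_2$ is reflective as well \cite{Nik1}. Its chamber $S(2)$ has $24$ facets and the following diagram; see for instance \cite{AET}. The nodes $c_i$, for $i\in\ZZ/18\ZZ$, form a cycle of simple edges. For $i=0,6,12$, a node $b_i$ is joined to $c_i$ by a simple edge, and a node $w_i$ represents a facet parallel to $b_i$ and to $c_{i+9}$. The three facets $w_i$ are pairwise disjoint, and all remaining pairs of facets are orthogonal.

The walls of $S(2)$ are the three facets $w_i$, and by symmetry we may assume that $Q=w_0$. Then $Q$ is the pyramid $P_{17}$ of \cite{Bredon}, and $X_0$ is its middle node $c_0$. With $Q'=w_6$, the polyhedron $S(2)$ is a piece over $Q$. Its bounding hyperplane $T=\{t=\frac1{\sqrt2}\}$ meets $X_0$ at the angle $\frac\pi3$, so it is not a wall. The unit normals of $T$ and $Y$ satisfy
\[
\pm2\langle v,v'\rangle=2\cdot\frac{2-1/\sqrt2}{\sqrt2}=2\sqrt2-1 .
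\]
By Remark \ref{test}, $S(1)$ and $S(2)$ form a switch, and Corollary \ref{growth} applies.

\subsubsection{Assume that $\mathbf{n=12}$ or $\mathbf{n=14}$}

Consider the subdiagram
\[
\sigma=\{b_{12},c_{10},\dots,c_{14}\}\ \text{ of type }E_6,\qquad\text{or}\qquad \sigma=\{b_{12},c_{11},c_{12},c_{13}\}\ \text{ of type }D_4 .
\]
Its nodes are joined to none of $w_0$, $w_6$ and $c_0$. They correspond to vertical hyperplanes containing $\{y=0\}$. These hyperplanes are therefore orthogonal to $Q$, to the facets $Q'$ of both pieces, and to $T$ and $Y$. In particular, each of them is preserved by all the isometries $g_j$ in \eqref{garland}.

Thus $\sigma$ is a subdiagram for every garland $P_\omega\subset\HH^{18}$ of Section \ref{n18}. By Theorem \ref{face}, the $\sigma$-faces $F_\omega$ are non-compact Coxeter polyhedra in one and the same subspace $\HH^n$. For $\omega\in\{0,1\}^l$, the face $F_\omega$ is a union of $l+1$ copies of the $\sigma$-faces of the two blocks, so its volume is $O(l)$. These $2^l$ faces coincide near $o$. They are pairwise incompatible, since $g_jT$ and $g_jY$ cut out facets of the respective faces, and their angle is unchanged in $\HH^n$. We conclude by Proposition \ref{criterion}, as in Corollary \ref{growth}.

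\subsubsection{Assume that $\mathbf{n=11}$}

Now $N=E_8\oplus A_1$. The lattice $L_1$ has the quadratic form $-2x_0^2+x_1^2+\dots+x_{11}^2$ in a suitable basis, and it is reflective by Vinberg \cite{V2}.

To see that $L_6$ is reflective, let $F\subset\HH^{12}$ be the above $E_6$-face of the polyhedron $S(2)\subset\HH^{18}$. The orthogonal complement of $E_6$ in the lattice $L_2$ of Section \ref{n18} is
\[
L'=U\oplus E_8\oplus A_2\oplus A_1,
\]
where $U$ is the even unimodular lattice of signature $(1,1)$. The group $\Gamma(F)$ preserves $L'$, since each of its generators is induced by a reflection of $L_2$ or by the central involution of a subgroup of type $E_7$. By Section \ref{S1.3}, the edges with odd label in the diagram of $F$ join nodes which are not attached to $\sigma$. They form a forest, because $\sigma$ breaks the cycle.

By a theorem of Brink \cite{Brink}, the centralizer of a generator of a Coxeter group is the semidirect product of a group generated by reflections and of the fundamental group of its component in the graph of odd edges. Hence the centralizer of $c_{16}$ in $\Gamma(F)$ is generated by reflections. It acts with finite covolume on the mirror of $c_{16}$, which is tiled by finitely many orbits of copies of facets of $F$. The root $c_{16}$ lies in the summand $A_2$, so its orthogonal complement in $L'$ is isomorphic to $L_6$. Thus $L_6$ is reflective.

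By Lemma \ref{lattices}, $S(1)$ and $S(6)$ are pieces over $Q$. Their blocks are bounded by the hemispheres of radius $\sqrt2$ centred at $(0,2)$ and at $(0,\sqrt6)$, respectively. For these, \eqref{product} gives $2\langle v,v'\rangle=2\sqrt6-3$. So the two pieces form a switch, and Corollary \ref{growth} completes the proof of the main theorem. \qed

\end{document}
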